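# Reaction laws and a selection rule for fractional vortex molecules in coherently coupled Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a Rabi-coupled two-component condensate, solitons bind fractional vortices into mesonic and baryonic molecules. Simulations by Eto, Ikeno and Nitta indicate that colliding molecules exchange partners and obey an analogue of the Okubo-Zweig-Iizuka (OZI) rule. We derive such laws from the Gross-Pitaevskii equations in the limit of small vortex cores, treating the solitons nonperturbatively. We prove that the vortices follow a closed Hamiltonian equation as long as they are distinct and the solitons are stable. For short mesons of one species, we prove partner exchange at every incident angle of a mirror-symmetric collision and determine the outgoing lengths. For mesons of different species, with no bound on their length, we prove that the collision passes through a baryon-antibaryon state and ends elastically. Finally, we prove two forms of the OZI rule that hold for all time.

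## I. Introduction

A Rabi coupling locks the relative phase of two Bose-Einstein condensates (BECs). A vortex in one component must then end a sine-Gordon (SG) soliton [1], so vortices are confined into molecules [2,3]. Following Ref. [4], we call vortices in the first and second components u and d. The molecules ūu and d̄d are mesons, ud is a baryon, and ūd̄ is an antibaryon.

Eto, Ikeno and Nitta [5] simulated collisions of these molecules with the Gross-Pitaevskii (GP) equations. They saw partner exchange and right-angle scattering for ūu-ūu, and intermediate baryons for ūu-d̄d. They also proposed an empirical OZI rule: a meson does not decay through a diagram with disconnected vortex lines.

The analytic treatments known to us concern a single molecule. They use a thin soliton, a weak-coupling ansatz, or a numerically fitted pair potential [3,6,7]. A pair potential presupposes the partners, so it does not describe their exchange. Rigorous vortex laws are known without Rabi coupling [8,9], and collisions of classical vortex pairs are well understood [10]. The closest mathematical work is on vector fields on surfaces [11], where the vortex energy also contains a nonconvex phase problem. Canevari and Segatti obtained a weak form of the motion law there for the gradient flow. The GP flow has no dissipation to relax the phase, so it needs a different argument.

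In this paper we first derive the equation of motion for any number of molecules (Theorem 1). The soliton carries fast undamped oscillations, and we cancel their linear effect by adding a small density term to the vortex coordinate. We then solve the mirror-symmetric meson collisions (Theorems 2 and 3). Long mesons become accessible through a pointwise criterion for the stability of solitons. Lastly, we prove the selection rule (Theorem 4).

The rest of the paper runs as follows. Sec. II sets up the model and derives the equation of motion. Secs. III and IV treat mesons of the same and of different species. Sec. V concerns the OZI rule, and Sec. VI gives a summary and the remaining problems.

## II. Vortex molecules and their motion

### A. The model

Take equal self-couplings $g$, cross-coupling $g_{12}=\gamma g$ with $|\gamma|<1$, Rabi frequency $\omega$, and bulk amplitude $v$. We measure fields in units of $v$, lengths in units of the soliton width $\sqrt{\hbar/4m\omega}$, and time in units of $1/2\omega$. With $\varepsilon^2=2\hbar\omega/gv^2$ and $\sigma_i=|\psi_i|^2-1$, the GP equations of Ref. [5] become
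$$
i\partial_t\psi_i+\Delta\psi_i=\varepsilon^{-2}(\sigma_i+\gamma\sigma_{\hat i})\psi_i+\tfrac12(\psi_i-\psi_{\hat i}),\qquad \hat1=2,\ \hat2=1. \tag{1}
$$
We take $\psi_i\in1+H^2(\mathbb R^2)$. Solutions are global by the same argument as for one component [12]. They conserve
$$
E=\int\frac12\sum_i|\nabla\psi_i|^2+\frac{\sigma_1^2+\sigma_2^2+2\gamma\sigma_1\sigma_2}{4\varepsilon^2}+\frac14|\psi_1-\psi_2|^2
$$
and the momentum $P=P_1+P_2$, where $P_i=\int\mathrm{Im}[(\bar\psi_i-1)\nabla\psi_i]$.

Write $z=(x,y)=x+iy$ and $z^\perp=(-y,x)$. Set
$$j_i=\mathrm{Im}(\bar\psi_i\nabla\psi_i),\quad J_i=\tfrac12\,\mathrm{curl}\,j_i,\quad Z=\psi_1\bar\psi_2,\quad T_{lm}=\sum_i\mathrm{Re}(\partial_l\psi_i\,\partial_m\bar\psi_i).$$
For a test function $\chi$, Eq. (1) gives
$$
\tfrac12\partial_t\sigma_i+\mathrm{div}\,j_i=\pm\tfrac12\mathrm{Im}\,Z, \tag{2}
$$
$$
\frac d{dt}\int\chi\,(J_1+J_2)=-\int\partial_l(\nabla^\perp\chi)_m\,T_{lm}. \tag{3}
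$$
Upper signs refer to the first component. All potential terms drop out of Eq. (3), because they contribute a gradient to $\partial_t(j_1+j_2)$.

Let $G_\varepsilon(\psi)=\int\frac12|\nabla\psi|^2+(|\psi|^2-1)^2/4\varepsilon^2$. Then $E\ge\sum_iG_{\varepsilon'}(\psi_i)$ with $\varepsilon'=\varepsilon/\sqrt{1-|\gamma|}$. The flat norm on a disc is dual to the Lipschitz seminorm of functions vanishing on its boundary. We use the following known result [13].

**(K1)** If $G_\varepsilon\le C|\log\varepsilon|$ in a disc, a subsequence of the Jacobians $J$ converges in flat norm to a finite sum $\pi\sum n_j\delta_{b_j}$ with $n_j\in\mathbb Z$. For small $\rho$, the energy in $B_\rho(b_j)$ is at least $\pi|n_j|\log(\rho/\varepsilon)-C'-o(1)$, with $C'$ independent of $\rho$.

### B. Solitons and the reduced equation

Consider $N$ vortices at points $a_k$, with windings $q_k=\pm1$ that sum to zero in each component. The color charge is $c_k=q_k$ in the first component and $c_k=-q_k$ in the second. Let $U_i$ be the product of $[(z-a_k)/|z-a_k|]^{q_k}$ over component $i$, and put $e^{i\varphi_0}=U_1\bar U_2$.

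A *wall* is a relative phase $\varphi=\varphi_0+h$ such that $\nabla h\in L^2$, $\varphi$ is square integrable near infinity, and
$$\Delta h=\sin\varphi\quad\text{in }\mathbb R^2 .$$
Then $h$ is $C^1$, and the Green function of $1-\Delta$ gives $\varphi=O(|z|^{-1/2}e^{-|z|})$. Exactly one curve $\varphi\equiv\pi\pmod{2\pi}$ leaves each vortex. It is the center of the soliton, and two vortices that it joins are *partners*.

The wall is *stable* if, for some $\lambda>0$ and all $\eta\in H^1$,
$$Q(\eta)=\int|\nabla\eta|^2+\eta^2\cos\varphi\ \ge\ \lambda\|\eta\|_{H^1}^2.$$
With $V=1-\cos\varphi$, define
$$
F=\int\tfrac12|\nabla h|^2+V,\qquad W=-\pi{\sum_{k\ne l}}'q_kq_l\log|a_k-a_l|,\qquad H=W+\tfrac12F .
$$
A prime restricts a sum to vortices of the same component. The reduced equation is
$$
\dot a_k=\mathcal V_k(a):=2{\sum_{l\ne k}}'q_l\frac{(a_k-a_l)^\perp}{|a_k-a_l|^2}\pm\nabla h(a_k). \tag{4}
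$$

**Lemma 1.** *Let $\varphi$ be a stable wall with distinct vortices.*

*(i) It continues to a locally unique branch of stable walls. On this branch $H$ is smooth, and Eq. (4) reads $\pi q_k\dot a_k=-\nabla^\perp_{a_k}H$.*

*(ii) For every $K$ there are $\delta,c>0$, depending only on $K$ and $\lambda$, with the following property. If $\|\nabla\eta\|_2\le K$ and $\|e^{i\eta}-1\|_2\le\delta$, then, after a multiple of $2\pi$ is subtracted from $\eta$,*
$$F(h+\eta)-F(h)\ge c\|\eta\|^2_{H^1}.$$

*(iii) If vortices of different components are allowed to coincide, a stable wall still lies on a locally unique continuous branch. There $H$ is $C^1$ and $\mathcal V$ is log-Lipschitz.*

*Proof.* (i) For $b$ near $a$, choose diffeomorphisms $\Phi_b$, smooth in $b$, that translate a neighborhood of $a_k$ to one of $b_k$ and equal the identity far away. Write the phase at $b$ as $(\varphi+\eta)\circ\Phi_b^{-1}$. Then $F$ is smooth in $(b,\eta)\in\mathbb R^{2N}\times H^1$, and its Hessian in $\eta$ is $Q$. The implicit function theorem gives the branch.

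Since $h$ is critical, we may differentiate $F$ with $h$ held fixed in a large disc. Use $\partial_{a_k}\varphi_0=-c_k\nabla^\perp\log|z-a_k|$ and $\sin\varphi=\Delta h$, and let the disc grow. Green's formula gives $\nabla_{a_k}F=2\pi c_k\nabla^\perp h(a_k)$, as in Ref. [11]. This yields the Hamiltonian form.

(ii) Let $\Theta'(s)=|e^{is}-1|$. Then $\|\nabla\Theta(\eta)\|_1\le K\delta$. By the Sobolev inequality, $\Theta(\eta)$ is within $CK\delta$ of a constant in $L^2$. The constant must be $\Theta(2\pi m)$ for an integer $m$, and so $\|\eta-2\pi m\|_2\le C(1+K)\delta$. Take $m=0$. Taylor's formula bounds the increase of $F$ below by $\frac12Q(\eta)-\frac16\|\eta\|_3^3$, and $\|\eta\|_3^3\le C\|\eta\|_2\|\eta\|^2_{H^1}$.

(iii) Absorb the $1/|z|$ tail of $\varphi_0$ into $h$. The map $h\mapsto\Delta h-\sin(\varphi_0+h)$ is then $C^1$ from $H^2$ to $L^2$ and continuous in $a$, which gives the branch. A displacement of size $s$ changes $e^{i\varphi_0}$ by at most $C\sum_k\min(1,s/|z-a_k|)$. It therefore changes $h$ locally by $O(s|\log s|^{1/2})$ and, through the Newton potential, $\nabla h$ by $O(s|\log s|)$. Also, $\nabla h$ is log-Lipschitz in $z$ because $\Delta h$ is bounded. The formula for $\nabla H$ extends by continuity. ∎

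We also record the force across a line. Suppose a current equals $q\,n^\perp/\rho+\nu+o(1)$ on a circle of radius $\rho\to0$, where $n$ is the normal and $\nu$ is a constant vector. Then
$$\oint\big(j\otimes j-\tfrac12|j|^2\big)n\to2\pi q\,\nu^\perp. \tag{5}$$
The tensor $\nabla\varphi\otimes\nabla\varphi-(\frac12|\nabla\varphi|^2+V)\,\mathrm{Id}$ is divergence free away from the vortices. So is the same tensor for $\varphi_0$ with $V$ omitted. If no vortex lies on $y=0$, subtracting the two and using Eq. (5) gives
$$
\sum_{y_k>0}\frac{\partial F}{\partial y_k}=\int_{y=0}\Big[\tfrac12(\varphi_x^2-\varphi_y^2)+V-\tfrac12(\varphi_{0x}^2-\varphi_{0y}^2)\Big]dx. \tag{6}
$$

### C. Derivation from the GP equations

Let $m(\varepsilon)$ be the least energy in the unit disc, without the Rabi term, for boundary values $(e^{i\theta},1)$. Extending a competitor by $(e^{i\theta},1)$ shows that $m(\varepsilon)-\pi|\log\varepsilon|$ decreases as $\varepsilon\downarrow0$. It is bounded below by the scalar result [14]. Call its limit $\kappa$.

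A family of states is *prepared at* $(a,\varphi)$ if, as $\varepsilon\to0$,
$$
J_i\to\mu_i(a):=\pi\!\!\sum_{k\text{ in component }i}\!\!q_k\delta_{a_k},\qquad \|Z-e^{i\varphi}\|_2\to0,\qquad E-N(\pi|\log\varepsilon|+\kappa)\to H(a).
$$
The first limit is in flat norm on every disc. Such states exist. Start from $w_i(a)=U_ie^{\pm ih/2}$, glue almost optimal cores into discs of radius $\sqrt\varepsilon$, cut off the $O(1/|z|)$ common phase far away, and smooth.

**Theorem 1.** *Let $a(t)$, $0\le t\le T$, solve Eq. (4) along a branch of stable walls $\varphi(t)$, with distinct vortices. If solutions of Eq. (1) are prepared at $(a(0),\varphi(0))$ initially, then they are prepared at $(a(t),\varphi(t))$, uniformly for $0\le t\le T$.*

We follow the energy method of Ref. [8]. The additions are the control of the wall and the corrector in Eq. (9).

Write $a=a(0)$, and fix a disc containing the vortices. Define
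$$\mathrm{dist}(\psi)=\sum_i\|J_i-\mu_i(a)\|_{\rm flat}+\|Z-e^{i\varphi(a)}\|_2 .$$
For a pair $\vec\eta=(\eta_1,\eta_2)$, taken modulo a common constant, put $\eta=\eta_1-\eta_2$ and $\|\vec\eta\|^2=\|\nabla(\eta_1+\eta_2)\|_2^2+\|\eta\|^2_{H^1}$.

**Lemma 2.** *Let $\delta_0$ be small. Suppose that $\mathrm{dist}(\psi)\le\delta_0$ and $E\le N(\pi|\log\varepsilon|+\kappa)+H(a)+o(1)$ along a sequence $\varepsilon\to0$. Then along a subsequence $J_i\to\mu_i(b)$ with $|b-a|\le C\delta_0$, and $\psi_i\rightharpoonup\tilde w_i=w_i(b)e^{i\eta_i}$ in $H^1_{\rm loc}$ away from $b$. For every compact set $\mathcal K$ avoiding $b$,*
$$
\|\vec\eta\|^2+\limsup\Big[\sum_i\|\nabla(\psi_i-\tilde w_i)\|^2_{L^2(\mathcal K)}+\|Z-\tilde w_1\bar{\tilde w}_2\|_2^2\Big]\le C\,[H(a)-H(b)]. \tag{7}
$$

*Proof.* By (K1), the limiting Jacobians carry at most $N$ unit charges in total. Closeness in flat norm forces one charge of the correct sign and component near each $a_k$. This gives $b$.

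Let $\Omega_\rho$ be the plane with the discs $B_\rho(b_k)$ removed. By (K1), its energy is at most $N\pi\log(1/\rho)+C+o(1)$. Hence there are weak limits $\tilde w_i=U_ie^{i\beta_i}$, with $U_i$ formed at $b$. The convergence of $J_i$ fixes the windings, so each $\beta_i$ is single valued.

We have $\frac12\sum_i\int_{\Omega_\rho}|\nabla U_i|^2=N\pi\log(1/\rho)+W(b)+o_\rho(1)$ [14]. In the cross term $\int_{\Omega_\rho}j(U_i)\cdot\nabla\beta_i$, the singular part of $j(U_i)$ integrates to zero on each circle about a vortex. The cross term is therefore at most $C\|\nabla\beta_i\|_{L^2(\Omega_\rho)}$, and so $\nabla\beta_i\in L^2(\mathbb R^2)$. Since $\mathrm{div}\,j(U_i)=0$, the cross term vanishes as $\rho\to0$.

Next consider the cores. Pass first to a subsequence that realizes the limsup in Eq. (7). By Fatou's lemma, for almost every $\rho$ a further subsequence has bounded energy on the circles $\partial B_\rho(b_k)$. It converges there uniformly and in $H^{1/2}$.

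Extend it to $B_{2\rho}(b_k)$ in two steps. First raise or lower the moduli to one in a layer of width $\varepsilon$. Then interpolate the regular parts of the phases harmonically to their means. The cost is at most $\pi\log2+o_\rho(1)+o(1)$, since $\sum_i\int_{B_\rho}|\nabla\beta_i|^2\to0$. Comparison with $m(\varepsilon/2\rho)$ bounds the core energy, without the Rabi term, below by $\pi\log(\rho/\varepsilon)+\kappa-o_\rho(1)-o(1)$.

For the Rabi term we use $|\psi_1-\psi_2|^2=|Z-1|^2-\sigma_1\sigma_2$ and $\|\sigma_i\|_2\to0$. Add all contributions and let $\rho\to0$. With $\mathcal D$ denoting the limsup in Eq. (7), we get
$$
H(a)\ge W(b)+\tfrac14\|\nabla(\beta_1+\beta_2)\|_2^2+\tfrac12F(\beta_1-\beta_2)+\tfrac14\mathcal D .
$$
Now $\beta_1-\beta_2=h(b)+\eta$. The inequality bounds $\|\nabla\eta\|_2$ independently of $\delta_0$, while $\|e^{i\eta}-1\|_2$ tends to zero with $\delta_0$. Lemma 1(ii) gives Eq. (7). ∎

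*Proof of Theorem 1.* The constants are uniform along the orbit, so it suffices to treat a short interval $[0,\tau]$ and iterate. Choose $\tau$ so that the limiting states at $a(t)$ have $\mathrm{dist}\le\delta_0/2$. Let $T_\varepsilon$ be the first time at which $\mathrm{dist}(\psi)=\delta_0$, or $\tau$ if that is earlier.

Let $\chi$ equal $x$ or $y$ on a fixed neighborhood of the possible positions of $b_k$, and vanish near the other vortices. Define the corresponding coordinate of $b^\varepsilon_k(t)$ as $(\pi q_k)^{-1}\int\chi(J_1+J_2)$.

Lemma 2 applies along any sequence of times $t_\varepsilon\le T_\varepsilon$, so the right side of Eq. (3) is uniformly bounded. Along a subsequence, $T_\varepsilon\to T_*$ and $b^\varepsilon$ converges uniformly to a Lipschitz path $b$. This path gives the points in Lemma 2. Since $H(a(t))$ is constant,
$$D(t):=H(a)-H(b(t))\le C|a(t)-b(t)|.$$

For the fields $w_i(b)$, the right side of Eq. (3) equals $\pi q_k\nabla\chi\cdot\mathcal V_k(b)$. Indeed, $T$ differs from a divergence-free tensor by a multiple of the identity, $\nabla\nabla^\perp\chi$ is traceless, and Eq. (5) applies. By Eq. (7), every limit point of the right side at time $t$ is therefore
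$$\pi q_k\nabla\chi\cdot\mathcal V_k(b)+\ell_b(\vec\eta)+O(D), \tag{8}$$
where $\ell_b$ is a bounded linear functional, continuous in $b$. The term $\ell_b$ may be as large as $\sqrt D$, and we have to remove it.

By stability, the form
$$\mathcal B_b(\vec\eta,\vec\zeta)=\int\sum_i\nabla\eta_i\cdot\nabla\zeta_i+\tfrac12\cos\varphi(b)\,(\eta_1-\eta_2)(\zeta_1-\zeta_2)$$
is coercive. Fix a time $t_0<T_*$ at which $b$ is differentiable, and fix $s>0$. Points have zero capacity. The Lax-Milgram theorem therefore gives $\zeta_i\in C_c^\infty$, supported away from $b(t_0)$, such that $\|\vec\zeta\|\le C$ and $\ell_b-\mathcal B_b(\cdot,\vec\zeta)$ has norm less than $s$ at $b=b(t_0)$. The same bound holds for $t$ near $t_0$. Consider
$$I^\varepsilon(t)=\int\chi\,(J_1+J_2)-\tfrac12\sum_i\int\sigma_i\zeta_i . \tag{9}$$
The added term tends to zero uniformly in $t$. By Eq. (2), the derivative of $\frac12\sum\int\sigma_i\zeta_i$ is
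$$\int\sum_ij_i\cdot\nabla\zeta_i+\tfrac12(\zeta_1-\zeta_2)\,\mathrm{Im}Z .$$
Because $\Delta h=\sin\varphi$, its limit points are $\mathcal B_b(\vec\eta,\vec\zeta)+O(\|\eta\|_4^2)$. Combining this with Eqs. (7) and (8), we find near $t_0$
$$\limsup_{\varepsilon\to0}\big|\dot I^\varepsilon-\pi q_k\nabla\chi\cdot\mathcal V_k(b(t))\big|\le C\,(D(t)+s).$$
The left side is uniformly bounded, so we may integrate in time using Fatou's lemma. Shrink the time interval to $t_0$ and then let $s\to0$. This gives $|\dot b-\mathcal V(b)|\le CD\le C|a-b|$ almost everywhere.

Gronwall's inequality yields $b=a$ and $D=0$ on $[0,T_*]$. Equation (7) then gives the required convergence along every sequence $t_\varepsilon\le T_\varepsilon$. In particular $\mathrm{dist}(\psi(T_\varepsilon))<\delta_0$ for small $\varepsilon$, so $T_\varepsilon=\tau$. ∎

### D. A single meson

We need a comparison principle of Brezis-Oswald type [15].

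**Lemma 3.** *Let $u,\tilde u$ take values in $[0,\pi]$ on a domain bounded by lines and circular arcs, with $\Delta u\ge\sin u$ and $\Delta\tilde u\le\sin\tilde u$. Suppose that $u\not\equiv\pi$, that $u$ decays exponentially at infinity, and that $u\le\tilde u$ on the boundary except at finitely many points. Then $u\le\tilde u$.*

*Proof.* The function $w=\pi-u$ is positive and satisfies $-\Delta w\ge(\sin w/w)\,w$. Hence $\int|\nabla\xi|^2\ge\int(\sin w/w)\,\xi^2$ for all $\xi\in H^1_0$. The bounded subsolution $\xi=(u-\tilde u)_+$ lies in $H_0^1$, since points have zero capacity. Where $\xi>0$, strict concavity gives
$$-\Delta\xi\le\sin(w+\xi)-\sin w<(\sin w/w)\,\xi.$$
Multiplying by $\xi$ and integrating forces $\xi=0$. ∎

Prescribe the boundary value $\pi$ on a bounded arc and $0$ elsewhere. Monotone iteration gives a solution of $\Delta u=\sin u$ with values in $[0,\pi]$. It can be taken below the supersolutions $\min(\pi,k)$, where
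$$k=4\arctan e^{\,n\cdot z-s},\qquad |n|=1, \tag{10}$$
is any straight SG soliton with $k\ge\pi$ on the arc. Thus $u\le4e^{-\varrho}$, where $\varrho$ is the distance to the convex hull of the arc. By Lemma 3 this decaying solution is unique. We call it the *arc solution*.

For a half-plane and a segment of length $d$, the odd extension of the arc solution is the wall of one molecule. It is stable for every $d$, as we prove independently in Sec. IV B. Let $f(d)$ be its value of $F$. Scaling gives $d\,f'(d)=2\int V>0$. For any wall, integration by parts gives
$$F=\int V-\tfrac12h\sin\varphi, \tag{11}$$
so $f(d)\to0$ as $d\to0$ by dominated convergence. The meson energy
$$\mathcal E(d)=2\pi\log d+\tfrac12f(d)$$
is strictly increasing. The meson moves perpendicular to its axis with speed $\mathcal E'(d)/\pi$.

## III. Meson-meson scattering: two mesons of one species

Place u at $(x_1,y_1)$ and ū at $(x_2,y_2)$. Their mirror images in $y=0$, with opposite windings, form the second meson. Put
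$$X=x_1-x_2,\qquad Y=\tfrac12(y_1+y_2),\qquad p=y_2-y_1 .$$
On a mirror-symmetric branch, Lemma 1 gives
$$\dot p=0,\qquad2\pi\dot X=\partial_YH,\qquad2\pi\dot Y=-\partial_XH. \tag{12}$$
Mesons of length $d$ that come in at angle $\alpha$ have $p=d\sin\alpha$, and $X\to d\cos\alpha$, $Y\to+\infty$ as $t\to-\infty$. Reference [5] simulated $\alpha=0,\ \pi/8$ and $\pi/4$.

**Theorem 2.** *There is a universal $d_0>0$ such that, for $d\le d_0$ and every $\alpha\in[0,\pi/2)$, this collision is a global orbit of Eq. (4) with distinct vortices and stable walls. The reaction is*
$$\bar{\rm u}_1{\rm u}_1+\bar{\rm u}_2{\rm u}_2\ \to\ \bar{\rm u}_1{\rm u}_2+\bar{\rm u}_2{\rm u}_1 .$$
*The new mesons leave in opposite directions along the mirror axis. Their lengths are the unique solution of*
$$d_+-d_-=2d\sin\alpha,\qquad\mathcal E(d_+)+\mathcal E(d_-)=2\mathcal E(d). \tag{13}$$
*In particular, head-on mesons scatter through a right angle and keep their length. Prepared GP solutions follow this orbit on every bounded time interval as $\varepsilon\to0$.*

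*Proof.* We first construct the branch. Since $\|V\|_2^2\le2F$, the Sobolev inequality gives $Q\ge\frac12\|\cdot\|^2_{H^1}$ whenever $F$ is below a universal constant $F_*$. Note that
$$2F=\|\nabla h\|_2^2+\|e^{i\varphi}-1\|_2^2. \tag{14}$$
After decreasing $F_*$, Lemma 1(ii) applies to the difference of any two walls with $F<F_*$, in both directions. Such walls therefore coincide. So wherever $\min_hF<F_*$, the minimizer, which exists by the direct method, is unique, symmetric and smooth in $a$. We define $H$ by this minimum.

Equation (14) also shows that $\sqrt F$ is subadditive when phases are added. If the vortices can be grouped into pairs of lengths $d_1,d_2$, then $\sqrt F\le\sqrt{f(d_1)}+\sqrt{f(d_2)}$.

When two short pairs move far apart, the sum of their walls solves the SG equation up to an error that vanishes in $L^2$. The estimate of Lemma 1(ii) holds at this sum with an extra term $-o(1)\|\eta\|_2$. The minimizer therefore approaches the sum in $H^1$, and locally in $C^1$ because $\Delta h$ is bounded. Hence $H\to\mathcal E(d_1)+\mathcal E(d_2)$ together with its gradient, and each pair is a molecule.

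Now put $r^2=X^2+p^2$ and $s^2=4y_1y_2=4Y^2-p^2$. Then
$$W=-2\pi\log(r^{-2}+s^{-2}).$$
On the level set $H=2\mathcal E(d)$ we have $W\le2\mathcal E(d)$, so $\min(r,s)\le Cd$. Since $2y_{1,2}=\sqrt{s^2+p^2}\mp p$, one of the two pairings has both lengths at most $Cd$. Thus $F\le4f(Cd)<F_*$ for $d\le d_0$, and the whole level set lies in the stable branch. The upper bound on $F$ also bounds $W$ below. Hence $r$, $s$, $y_1$ and $y_2$ stay away from zero, and the orbit is global.

On the mirror axis, $\varphi_y=\varphi_{0y}=0$. Equation (5) gives $\sum_{y_k>0}\partial_{y_k}W=\frac12\int\varphi_{0x}^2$, and Eq. (6) then gives $\partial_YH\ge\frac12\partial_YW$. Consequently
$$\dot X\ge\frac{4Yr^2}{s^2(r^2+s^2)}>0. \tag{15}$$
For large $Y$, the level set consists of two curves on which $X\to\pm d\cos\alpha$. The incoming orbit is the one with the plus sign.

Along it, $X$ increases strictly from $d\cos\alpha$, so $Y$ stays bounded as $t\to+\infty$. Equation (15) then forces $X\to\infty$. The vortices have regrouped into pairs of lengths $2y_1$ and $2y_2$, each lying across the axis. Conservation of $p$ and $H$ gives Eq. (13), whose solution is unique because $\mathcal E$ increases. Theorem 1 gives the last assertion. ∎

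If $f$ is dropped, Eq. (13) reduces to the classical law $d_+d_-=d^2$ [10]. The unequal outgoing lengths for $\alpha>0$ agree qualitatively with Ref. [5].

## IV. Meson-meson scattering: mesons of different species

Here the mesons may be arbitrarily long, so stability cannot come from smallness.

### A. A criterion for stability

Let $M=\frac12|\nabla\varphi|^2-V$. Modica proved that $M\le0$ for bounded entire solutions [16]. In the presence of vortices, the opposite sign is the useful one.

**Lemma 4.** *A wall with $M\ge0$ everywhere is stable.*

*Proof.* At a critical point of $\varphi$ we have $V=0$. Such points are isolated, by the Hartman-Wintner theorem [17] applied to $\varphi-2\pi m$. Elsewhere write $\varphi_x+i\varphi_y=\sqrt\rho\,e^{i\theta}$. Differentiating the SG equation gives
$$(-\Delta+\cos\varphi)\sqrt\rho=-\sqrt\rho\,|\nabla\theta|^2,$$
and a direct computation gives $\nabla M=\rho\nabla^\perp\theta$.

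Let $\xi$ be compactly supported away from vortices and critical points. We obtain the Sternberg-Zumbrun identity [18] in the form
$$Q(\sqrt\rho\,\xi)=\int\rho|\nabla\xi|^2-\xi^2|\nabla M|^2/\rho .$$
Since $\mathrm{div}(\nabla M/\rho)=0$, integration by parts and the Cauchy-Schwarz inequality give a Hardy inequality:
$$\int\frac{\xi^2|\nabla M|^2}\rho=-2\int\frac{\xi M\,\nabla\xi\cdot\nabla M}\rho\quad\Longrightarrow\quad\int\frac{\xi^2|\nabla M|^2}\rho\le\int\frac{4M^2}\rho|\nabla\xi|^2 .$$
As $0\le2M\le\rho$, we have $\rho-4M^2/\rho\ge\rho-2M=2V$. Therefore
$$Q(\eta)\ge2\int V\,\big|\nabla(\eta/|\nabla\varphi|)\big|^2 .$$
This extends to all $\eta\in H^1$ by density and Fatou's lemma.

The essential spectrum of $-\Delta+\cos\varphi$ starts at $1$. If the wall were not stable, there would thus be a positive ground state $\eta$ with $Q(\eta)=0$. It would be a positive multiple of $|\nabla\varphi|$ on each component of $\{V>0\}$. This is impossible, because $|\nabla\varphi|$ is not square integrable in any sector at a vortex. ∎

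### B. Two solitons of equal sign

**Lemma 5.** *Let $A\ne B$ lie in the closed upper half-plane, not both on the axis, with $\mathrm{Re}\,A\ge\mathrm{Re}\,B$. Put color charges $+1$ at $A,\bar A$ and $-1$ at $B,\bar B$. There is a wall, odd in $y$ and continuous in $(A,B)$, with $M\ge0$. In particular, it is stable.*

*Proof.* Work in $y>0$, on the cover where $\vartheta=\arg\frac{z-A}{z-B}$ is single valued. Lift $\varphi_0$ as $\vartheta+\arg\frac{z-\bar A}{z-\bar B}$, with the last term vanishing at infinity.

The line $\Lambda$ through $A,B$ is the set $\vartheta\in\pi\mathbb Z$. The circle $\mathcal C$ through $A,B$ orthogonal to the axis is the set $\vartheta+\beta\in\pi\mathbb Z$, for some $0\le\beta<\pi/2$. If $\Lambda$ is vertical, then $\mathcal C=\Lambda$ and $\beta=0$. We show that exactly one odd wall satisfies, for all integers $m$,
$$\varphi\ge m\pi\ \text{ where }\vartheta\ge m\pi,\qquad\varphi\le m\pi\ \text{ where }\vartheta+\beta\le m\pi. \tag{16}$$

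*Step 1: barriers.* Each of $\Lambda$ and $\mathcal C$ cuts the half-plane in two. On each piece take the arc solution $u$ that equals $\pi$ on the part of the cut between $A$ and $B$. Define $\varphi_-=u$ for $0<\vartheta<\pi$ and $\varphi_-=2\pi-u$ for $\pi<\vartheta<2\pi$, and continue by shifts of $2\pi$. Define $\varphi_+$ in the same way from $\mathcal C$ and $\vartheta+\beta$.

Reflection in $\Lambda$ maps the piece $\pi<\vartheta<2\pi$ into the piece $0<\vartheta<\pi$. By Lemma 3, $u$ is larger on the latter. The jump of the normal derivative across $\Lambda$ then has the sign that makes $\varphi_-$ a subsolution.

Inversion in $\mathcal C$ preserves the half-plane. It carries the inner solution to an outer solution of $\Delta w=\mu\sin w$ with conformal factor $\mu\le1$, which is a supersolution. By Lemma 3 it lies above the outer solution. This makes $\varphi_+$ a supersolution.

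Where $m\pi-\beta\le\vartheta\le m\pi$, we have $\varphi_-\le m\pi\le\varphi_+$. In the remaining regions Lemma 3 gives $\varphi_-\le\varphi_+$. Any function between the barriers satisfies Eq. (16). Conversely, an odd wall satisfying Eq. (16) lies between them. For the lower barrier, apply Lemma 3 to $\min(\varphi,\pi)$ on $0<\vartheta<\pi$ and to $(2\pi-\varphi)_+$ on $\pi<\vartheta<2\pi$. The upper barrier is treated in the same way.

*Step 2: Eq. (16) implies $M\ge0$.* Suppose that $\{M<0\}$ is nonempty. In this set $|\nabla\varphi|<2|\sin(\varphi/2)|$. If $V=0$ on its whole boundary, this differential inequality would prevent any segment from reaching the boundary. That is absurd, since $M>0$ near the vortices. So there is a point $z_0$ with $M=0$ and $V>0$.

By symmetry, $z_0$ lies in $y>0$. Lift it so that $0<\varphi(z_0)<2\pi$. By Eq. (16), it lies in the simply connected region
$$S=\{-\beta<\vartheta<2\pi\},\qquad\text{on which }-\pi\le\varphi\le3\pi .$$
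The boundary of $S$ consists of two chains from $A$ to $B$. The chain $\Gamma_0$ is made of the edge $\vartheta=-\beta$ and the adjoining lift of the axis and of infinity, and $\varphi\le0$ on it. The chain $\Gamma_1$ is formed likewise from the edge $\vartheta=2\pi$, and $\varphi\ge2\pi$ on it. This is easiest to see in the variable $(z-A)/(z-B)$. There the lower half-plane becomes a disc or half-plane that is symmetric about the ray $\vartheta=-\beta$, subtends an angle at most $\pi$, and has $1$ on its boundary.

Since $M(z_0)=0$, some straight soliton $k$ of Eq. (10) has the same value and gradient as $\varphi$ at $z_0$. By Ref. [17], $\varphi-k$ has at least four sectors of alternating sign at $z_0$. We now count nodal domains, as in Ref. [19]. We show that $\{\varphi>k\}$ and $\{\varphi<k\}$ are both connected in $S$, which contradicts the Jordan curve theorem.

We have $\varphi>k$ near $\Gamma_1$ and $\varphi<k$ near $\Gamma_0$. This also holds at infinity, because $\varphi$ approaches its limit as $o(e^{-|z|})$, whereas $k$ and $2\pi-k$ are at least $ce^{-|z|}$. On small arcs about $A$ and $B$, the function $\varphi-k$ increases strictly from $\Gamma_0$ to $\Gamma_1$. Hence any component of $\{\varphi>k\}$ other than the one along $\Gamma_1$ is relatively compact in $S$.

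On such a component $\max\varphi<2\pi$, since $\varphi$ is subharmonic where $2\pi\le\varphi\le3\pi$ and cannot touch the solution $2\pi$ from below. Translate $k$ until it touches $\varphi$ from above on this component. The contact is at an interior point, which contradicts the strong maximum principle. So $\{\varphi>k\}$ is connected, and the same argument applies to $\{\varphi<k\}$.

*Step 3: existence, uniqueness and continuity.* Consider the map
$$\mathcal Th=(1-\Delta)^{-1}\big[h-\sin(\varphi_0+h)\big]$$
on continuous functions vanishing on the axis and at infinity. It preserves order. By Step 1, it maps the convex set $\varphi_-\le\varphi_0+h\le\varphi_+$ compactly into itself, so its total fixed point index is one [20].

By Step 2 and Lemma 4, every fixed point is a stable wall. The derivative $(1-\Delta)^{-1}V$ at such a point has spectral radius less than one. Every fixed point is thus isolated and has index one, so there is exactly one.

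The barriers bound $h$ and give uniform exponential decay of $\varphi$. Condition (16) survives limits in $(A,B)$. Compactness and uniqueness now give continuity. ∎

Step 2 also applies to the single molecule of Sec. II D, with $\beta=0$ and no axis. That molecule is therefore stable at every length.

### C. The reaction

Keep u at $(x_1,y_1)$ and ū at $(x_2,y_2)$. Now put d̄ at $(x_1,-y_1)$ and d at $(x_2,-y_2)$.

**Theorem 3.** *For almost every $(d,\alpha)\in(0,\infty)\times(0,\pi/2)$, this collision is a global orbit of Eq. (4) with stable walls. It passes at least once through a baryonic stage,*
$$\bar{\rm u}{\rm u}+\bar{\rm d}{\rm d}\ \to\ {\rm ud}+\bar{\rm u}\bar{\rm d}\ \to\ \bar{\rm u}{\rm u}+\bar{\rm d}{\rm d},$$
*and each meson recovers its initial length and velocity. On any bounded time interval, almost every nearby orbit is the $\varepsilon\to0$ limit of GP solutions, for every $|\gamma|<1$.*

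*Proof.* Apply Lemma 5 with $A=(x_1,|y_1|)$ and $B=(x_2,|y_2|)$. Equations (12) hold with
$$H=2\pi\log(X^2+p^2)+\tfrac12F .$$
As $|Y|\to\infty$, we have $\beta\to0$. By Eq. (16) and Lemma 3, the wall near each pair converges to that of a single molecule. Equation (11) and elliptic estimates give $H\to2\mathcal E(\sqrt{X^2+p^2})$, together with convergence of the velocities. The level set $H=2\mathcal E(d)$ has bounded $X$. In $X\ge0$ it therefore has exactly one end at $Y=+\infty$ and one at $Y=-\infty$, both with $X\to d\cos\alpha$.

The level set stays away from $X=0$. There $\varphi$ is, up to sign, the arc solution in each quadrant. This solution is subharmonic and has the same boundary values as $|\varphi_0|$, so $|\varphi_y|\le|\varphi_{0y}|$ on the axis. By Eq. (6), $F$ increases when $A$ and $B$ are raised together. Hence $F\le2f(|A-B|)\le2f(p)$, and
$$H(0,Y)\le2\mathcal E(p)<2\mathcal E(d).$$
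This includes the limit $X,Y\to0$, where $A-B\to0$ and $F\to0$ by Eq. (11).

The function $H$ is $C^1$, and it is smooth off the lines $Y=\pm p/2$. Apply Sard's theorem off these lines and to the restrictions of $H$ to them. Since $\mathcal E'>0$, the value $2\mathcal E(d)$ is regular for almost every $d$ at each fixed $p$. The curve that comes from $Y=+\infty$ must then run to the other end, $Y=-\infty$, and the orbit traverses it.

Since $M\ge0$, we have $|\nabla\varphi|\ge2$ on the soliton curves. They cannot meet the axis, where $\varphi\equiv0$, so they join $A$ to $B$ and $\bar A$ to $\bar B$. For $|Y|>p/2$ these pairs are the two mesons. For $|Y|<p/2$ we have $y_1<0<y_2$, and the pairs are ūd̄ and ud.

At $Y=\pm p/2$, two vortices of different components coincide, so Theorem 1 does not apply to the symmetric orbit itself. By Lemma 1(iii) and Osgood's criterion, orbits depend continuously on their initial data. Nearby orbits have the same partners at any fixed time with $Y\neq\pm p/2$, because the level $\varphi\equiv\pi$ is regular.

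The coincidence set has codimension two. Away from it the flow preserves volume and has bounded speed. Sampling at time steps $s$ shows that the nearby data which reach it within time $T$ have measure at most $C(T/s)s^2$, for every $s>0$. Almost every nearby orbit therefore avoids it, and Theorem 1 applies. ∎

## V. A selection rule of OZI type

In a disconnected decay diagram, the line of the initial vortex pair closes on itself. The obstruction to such a process is that vortex-free states carry little momentum. We use the ball construction and the Jacobian estimate in the following form (Ref. [21], Chaps. 4 and 6).

**(K2)** Let $\psi\in1+C_c^\infty$ and $G=G_\varepsilon(\psi)$. The set $\{||\psi|-1|\ge\frac12\}$ has a cover by disjoint discs of total radius $r\le C\varepsilon G$. For any cover by disjoint discs of total radius $r$, with centers $b_j$ and windings $n_j$,
$$\Big|\int\zeta J-\pi\sum n_j\zeta(b_j)\Big|\le C\max(r,\varepsilon)(1+G)\,\|\nabla\zeta\|_\infty. \tag{17}$$
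(The usual restriction $r,\varepsilon\le1$ is removed by scaling.) If $G\le C|\log\varepsilon|$, there is such a cover with $r\le|\log\varepsilon|^{-2}$ and $G\ge(\pi-o(1))|\log\varepsilon|\sum|n_j|$.

**Theorem 4.** *(a) There is a constant $C(\gamma)$ such that, for every $\varepsilon$, a solution of Eq. (1) with*
$$|P|>C(\gamma)\,\varepsilon\,(1+E)^2 \tag{18}$$
*is never free of vortices. At each time, one component has nonzero winding around some circle.*

*(b) Consider solutions with $E\le(4\pi-c)|\log\varepsilon|$ for a fixed $c>0$, with $P\to P_0\ne0$ and $P_2(0)\to0$. Put $\mathbf d=P_0^\perp/2\pi$. There are continuous paths $R^\varepsilon(t)$ such that*
$$J_2\to0,\qquad J_1-\pi\big(\delta_{R^\varepsilon+\mathbf d/2}-\delta_{R^\varepsilon-\mathbf d/2}\big)\to0 .$$
*The convergence is uniform over all $t\in\mathbb R$ and all test functions with $|\zeta|,|\nabla\zeta|\le1$.*

*Proof.* At a fixed time, approximate $\psi_i$ in $H^2$ by elements of $1+C_c^\infty$. The fields converge uniformly, $E$ and $P_i$ converge, and $J_i$ converges in $L^1$. For the approximants, $P_i=-2\int z^\perp J_i$.

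(a) Use the first cover in (K2). If all windings vanish, Eq. (17) with $\zeta=x$ and $\zeta=y$ gives $|P_i|\le C\varepsilon(1+E)^2$. This contradicts Eq. (18), since $E$ and $P$ are conserved.

(b) Use the second cover, for which the error in Eq. (17) is $o(1)$ uniformly in time. The energy bound gives $\sum|n_j|\le3$ over both components. The windings sum to zero in each component, so there is at most one vortex-antivortex pair. Since $P_0\ne0$, there is exactly one, and its separation vector is $\mathbf d+o(1)$.

Thus $(P_1,P_2)$ is always within $o(1)$ of $(P_0,0)$ or of $(0,P_0)$. It is continuous in time, so the first alternative persists. Finally, $J_1$ is continuous in time with values in $L^1$, and it determines the center of the pair up to $o(1)$. Interpolating the centers on a fine time grid gives $R^\varepsilon$. ∎

One meson has energy $2\pi|\log\varepsilon|+O(1)$. Part (b) thus permits any accompanying radiation that keeps the energy a fixed fraction below the two-meson threshold. In that range a ūu meson never turns into d̄d, and it is never replaced by a new pair elsewhere. The reaction ūu + ūu → d̄d of Ref. [5] starts from two meson energies, so it does not conflict with this.

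Part (a) reaches much further. For a state with $|P|\simeq2\pi d$ and $E\le C(|\log\varepsilon|+d)$, Eq. (18) holds throughout $1\le d\ll1/\varepsilon$ when $\varepsilon$ is small. This includes mesons with enough energy to break their soliton by pair creation. Even these cannot decay through a vortex-free intermediate state.

## VI. Summary and discussion

We have derived the motion of vortex molecules from the GP equations with no fitted potential and no prescribed pairing. The partners are read off from a solution of the SG equation, and they can change during the motion. In the small-core limit, three observations of Ref. [5] become theorems: partner exchange with right-angle scattering, the intermediate baryon-antibaryon state, and the OZI rule in the two forms of Theorem 4. Equation (13) adds a quantitative law for the outgoing mesons.

The results have definite limits.

- Theorems 1-3 and 4(b) are asymptotic, and we give no rate in $\varepsilon$. The runs of Ref. [5] have $\varepsilon\approx0.38$ and $d\approx4.5$ in our units, so comparison with them is only qualitative.
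- We have not evaluated $d_0$. For long mesons of one species, the soliton and antisoliton may lose stability and reconnect abruptly. Theorem 1 stops at that moment.
- Meson-baryon collisions fall under Theorem 1 if a distant antibaryon is added, but we have not solved their reduced equation.
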